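# Inflating and Reheating the Universe with an Arbitrary Function of the Holst Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Holst invariant of an independent affine connection is known to provide a viable inflaton for some special Lagrangians. Here an arbitrary regular function of this invariant is considered. An inflaton potential has this geometrical origin if and only if its slow-roll parameters satisfy $\eta>-2\sqrt{\epsilon/3}$. Lower and upper bounds on the number of e-folds $N_e$ follow without the slow-roll approximation. For every function, they imply a tensor-to-scalar ratio above $3\times10^{-3}$, unless the post-inflationary era is stiffer than radiation, and a Barbero-Immirzi parameter below $3\pi/(4N_e)$. If the higher-order terms in the function are non-negative, the inflaton is also heavier than $2.7\times10^{13}$ GeV, which bounds its decay width from below.

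## 1. Introduction

In general relativity the metric fixes the connection. Metric-affine gravity drops this restriction, and the connection can then carry degrees of freedom of its own. One of them may be the inflaton.

Salvio [1] realized this idea with an action quadratic in the parity-odd Holst invariant. The resulting spin-0 field, the pseudoscalaron, fits cosmic microwave background (CMB) data if the Barbero-Immirzi parameter is small. It also predicts tensor modes within reach of LiteBIRD [2] and reheats the universe by decaying into Higgs bosons.

The same potential arises from general quadratic actions [3,4] and from a Weyl-invariant one [5]. It accommodates the recent ACT data, and its phase portrait displays an attractor [6]. Its reheating has been studied further in Refs. [7,8].

Less is known beyond quadratic actions. The scalar-tensor form of the theory is available for any function of the Holst invariant [3,8,9], and Di Marco, Orazi and Pradisi [9] computed the predictions of pure powers. Racioppi [10] showed, by a local expansion, that a steep zero of a Holst coupling gives Starobinsky-like predictions in a strong-coupling limit. These results concern particular families or limits. They leave open whether another function could hide the tensor modes or avoid a small Barbero-Immirzi parameter.

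The aim of this paper is to answer these questions for all functions at once. We determine exactly which potentials can be obtained and bound the duration of inflation on both sides. It follows that neither possibility can be realized. Lower bounds on the tensor modes are usually derived by assuming a form for the potential (see e.g. [11]). Here the bound comes from the geometry and the stability of the vacuum.

## 2. The key inequality and inflation

We use the conventions of Ref. [1]. The two invariants linear in the curvature of the independent connection are ${\cal R}={\cal R}_{\mu\nu}{}^{\mu\nu}$ and the Holst invariant ${\cal R}'=\epsilon^{\mu\nu\rho\sigma}{\cal R}_{\mu\nu\rho\sigma}/\sqrt{-g}$. Consider

$$
S_I=\int d^4x\sqrt{-g}\left[\frac{M_P^2}{2}{\cal R}+f({\cal R}')\right],\qquad f(0)=0,\quad f'(0)=\beta, \tag{1}
$$

where $M_P$ is the reduced Planck mass and $f$ is twice continuously differentiable. The Barbero-Immirzi parameter is $\gamma=M_P^2/(4\beta)$. The model of Ref. [1] is $f=\beta{\cal R}'+c{\cal R}'^2$. Actions with a more general dependence on ${\cal R}$ are treated in Appendix B.

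Where $f''\neq0$ we can replace $f({\cal R}')$ with $f(\zeta)+f'(\zeta)({\cal R}'-\zeta)$, because the equation of the auxiliary field is $\zeta={\cal R}'$. Define

$$
b=\frac{4f'(\zeta)}{M_P^2},\qquad U=\zeta f'(\zeta)-f(\zeta). \tag{2}
$$

The connection can now be eliminated exactly. The known result, with or without non-metricity, is [3,8,9]

$$
S_I=\int d^4x\sqrt{-g}\left[\frac{M_P^2}{2}R-\frac{3M_P^2}{4}\frac{(\partial b)^2}{1+b^2}-U\right], \tag{3}
$$

where $R$ is the Levi-Civita scalar curvature. The canonical pseudoscalaron $\omega$ is given by

$$
b=\sinh X,\qquad X=\sqrt{\frac23}\frac{\omega}{M_P}+X_0,\qquad \sinh X_0=b_0\equiv\frac{4\beta}{M_P^2}. \tag{4}
$$

Subscripts $b$, $X$ and $\omega$ will denote derivatives. From (2),

$$
U_b=\frac{M_P^2}{4}\zeta,\qquad U_{bb}=\frac{M_P^4}{16f''(\zeta)}. \tag{5}
$$

So the only stationary point is $\zeta=\omega=0$, where $U=0$ and the squared mass is

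$$
m_\omega^2=\frac{(1+b_0^2)M_P^2}{24f''(0)}. \tag{6}
$$

A stable vacuum requires $f''(0)>0$. At a zero of $f''$ the kinetic term of $\zeta$ vanishes and the equivalence with (1) breaks down. We therefore call $f$ *regular* if $f''>0$ on the range explored by the field. This is our only requirement on $f$ in this section.

The key observation is that the field redefinition (4) has the same form for all $f$, while by (5) the potential is always *convex in $b$*. Together these two facts limit how quickly a plateau can end.

### 2.1 The potentials that come from the connection

A parity transformation reverses $b$ and $\beta$, so we can assume that inflation takes place at $b<b_0$. There we define

$$
\sigma\equiv-\frac{U_X}{U}>0,\qquad \epsilon\equiv\frac{M_P^2}{2}\frac{U_\omega^2}{U^2}=\frac{\sigma^2}{3},\qquad \eta\equiv M_P^2\frac{U_{\omega\omega}}{U}=\frac23\frac{U_{XX}}{U}. \tag{7}
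$$

None of these quantities is assumed to be small. The chain rule turns convexity into

$$
U_{XX}-U_X\tanh X=(1+b^2)\,U_{bb}>0. \tag{8}
$$

This leads to a complete characterization. Let $U(\omega)$ be twice continuously differentiable on a finite interval $[\omega_1,0]$. Let $U=U_\omega=0$ and $U_{\omega\omega}>0$ at $\omega=0$, and $U_\omega<0$ elsewhere. *Then $U$ is generated by a regular $f$ if and only if*

$$
\eta>-2\sqrt{\epsilon/3}\qquad\text{on }[\omega_1,0). \tag{9}
$$

To prove it, note that (9) is the same as $U_{XX}>U_X$. This follows from (8) because $U_X<0$ and $\tanh X<1$.

Conversely, if (9) holds, $U_{XX}-U_X$ is positive on the whole closed interval and so has a minimum $\delta>0$. Derivatives with respect to $X$ do not depend on $X_0$. We can thus take $X_0$ so large that $(1-\tanh X)|U_X|<\delta$ on the interval, and the identity in (8) then gives $U_{bb}>0$. Hence $\zeta=4U_b/M_P^2$ is an invertible function of $b$. The function $f(\zeta)=M_P^2b\zeta/4-U$ is regular and satisfies (2). It can be continued to $\zeta>0$ by its second-order Taylor polynomial.

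For example, take $U\propto(1-e^{\lambda(X-X_0)})^2$ with $\lambda>0$. For $\lambda\le1$, which includes the Starobinsky potential [12] at $\lambda=1$, this is reproduced exactly on any finite interval with a finite $\beta$. For $\lambda>1$, that is for the $\alpha$-attractors [13] with $\alpha<1$, condition (9) fails far enough along the plateau.

Two consequences of convexity are used below. First, $\sigma_X=\sigma^2-U_{XX}/U$ gives

$$
\sigma_X\le\sigma(1+\sigma). \tag{10}
$$

Second, a convex function that vanishes at $b_0$ obeys $U\le(b_0-b)|U_b|$, so

$$
\sigma\ge\frac{\sqrt{1+b^2}}{b_0-b}\ge\frac1{\sqrt{1+b_0^2}}, \tag{11}
$$

where the last step is the Cauchy-Schwarz inequality. Neither (10) nor (11) needs $f''(0)$ to be finite and non-zero, so the rest of this section also covers the pure powers of Ref. [9].

### 2.2 The duration of inflation

Take a spatially flat, homogeneous and isotropic universe with scale factor $a$, Hubble rate $H$ and energy density $\rho$. Let $N=\ln a$. The exact field equations can be written as

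$$
\frac{dX}{dN}=\frac23v,\qquad \frac{dv}{dN}=\frac13(9-v^2)(\sigma-v),\qquad \epsilon_H\equiv-\frac{d\ln H}{dN}=\frac{v^2}{3}, \tag{12}
$$

where the first equation defines $v$, and $U/\rho=1-v^2/9$. Inflation corresponds to $v^2<3$ and ends when $v$ first rises to $\sqrt3$. A positive $v$ stays positive while $b<b_0$. The field cannot reach $b_0$ during inflation, since this would require $H$ to vanish after finitely many e-folds with $\epsilon_H<1$.

We introduce

$$
w=\frac13\ln\frac{3+v}{3-v},\qquad Y=\Big(1+\frac1\sigma\Big)e^{-w},\qquad {\cal N}=\frac32\,(Y-1-\ln Y), \tag{13}
$$

and set ${\cal N}=0$ when $Y<1$. The quantity $w$ is the familiar distance over which Hubble friction stops a free field [14], measured in $X$.

*For every regular $f$, the number of e-folds $N_e$ from a state with $0<v<\sqrt3$ to the end of inflation satisfies*

$$
{\cal N}-3\times10^{-4}\;\le\;N_e\;\le\;I(b,b_0)+\frac16\ln\frac{9}{2v^2}, \tag{14}
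$$

*where ${\cal N}$, $b$ and $v$ are evaluated in that state and*

$$
I(b,b_0)=\frac32\left[b_0(\arctan b_0-\arctan b)-\frac12\ln\frac{1+b_0^2}{1+b^2}\right]. \tag{15}
$$

We start with the lower bound. By (10), the $X$ derivative of $\ln(1+1/\sigma)$ is at least $-1$. By (12), $dw/dN=\frac23(\sigma-v)$. The velocity therefore cancels in

$$
\frac{d\ln Y}{dN}\ge-\frac23v-\frac23(\sigma-v)=-\frac23\sigma, \tag{16}
$$

which holds for all $0\le v<3$. For $Y\ge1$ we obtain

$$
\frac{d{\cal N}}{dN}=\frac32(Y-1)\frac{d\ln Y}{dN}\ge-\sigma(Y-1)=-e^{-w}+\sigma(1-e^{-w})\ge-e^{-w}. \tag{17}
$$

The final inequality is trivial for $Y<1$. So ${\cal N}$ decreases by at most one unit per e-fold.

At the end of inflation $v=\sqrt3$ and $dv/dN\ge0$, which implies $\sigma\ge\sqrt3$. Hence $Y\le(1+1/\sqrt3)(2-\sqrt3)^{1/3}<1.017$ and ${\cal N}<3\times10^{-4}$ at that time. This proves the lower bound.

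For the upper bound, use $v/\sigma\ge2-\sigma/v$ together with

$$
\frac{\sigma}{v}=1+\frac{3}{v(9-v^2)}\frac{dv}{dN}.
$$

Over any stretch of inflation lasting $\Delta N$ e-folds,

$$
\frac32\int\frac{dX}{\sigma}=\int\frac v\sigma\,dN\ge\Delta N-\frac16\,\Delta\ln\frac{v^2}{9-v^2}. \tag{18}
$$

By (11) the left-hand side is at most $\frac32\int_b^{b_0}d\tilde b\,(b_0-\tilde b)/(1+\tilde b^2)=I(b,b_0)$. The final value of $v^2/(9-v^2)$ is at most $1/2$, and its initial value is at least $v^2/9$. So inflation does end, and the upper bound holds.

The lower bound extends to initial states dominated by kinetic energy, $\sqrt3\le v<3$. *If initially ${\cal N}_i\ge w_i+5$, then inflation starts and lasts at least ${\cal N}_i-w_i$ e-folds.* Indeed, during the first $w_i$ e-folds (17) guarantees ${\cal N}\ge5$, so $Y>6$ and $\sigma<1/5$. Then $dw/dN<-1$ as long as $v\ge\sqrt3$. Since $w>0.43$ at $v=\sqrt3$, inflation starts within $w_i-0.43$ e-folds, and (14) gives the claim.

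This provides a quantitative proof, for every $f$, of the insensitivity to the initial velocity illustrated in Ref. [6] for the quadratic model. As an example, take that model with $|\beta|=300M_P^2$. Start at $b=0$, where $\sigma=1/600$, moving towards the vacuum with a kinetic energy a hundred times the potential energy. Using $e^{3w}\le4\rho/U$ one finds $Y>81$, and more than 110 e-folds of inflation follow.

### 2.3 Predictions

We now assume slow roll when the CMB pivot scale leaves the horizon. At first order $v=\sigma$ at that time, and the scalar spectral index, tensor-to-scalar ratio and curvature power spectrum are

$$
n_s=1-6\epsilon+2\eta,\qquad r=16\epsilon,\qquad P_R=\frac{U}{24\pi^2\epsilon M_P^4}. \tag{19}
$$

The bounds below inherit the usual accuracy of these formulae, a few percent in $r$. The later background evolution is still treated exactly.

The data give $P_R=2.1\times10^{-9}$ [15] and $r<0.036$ [16]. Planck finds $n_s=0.9649\pm0.0042$ [15], and its combination with ACT and DESI gives $n_s=0.9743\pm0.0034$ [17].

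**Tensor modes.** Inserting $v=\sigma=\sqrt{3r}/4$ in (14) gives

$$
N_e\ge{\cal N}_r-3\times10^{-4},\qquad {\cal N}_r={\cal N}\ \text{ at }\ Y=\Big(1+\frac4{\sqrt{3r}}\Big)\left(\frac{12-\sqrt{3r}}{12+\sqrt{3r}}\right)^{1/3}. \tag{20}
$$

Since ${\cal N}_r$ decreases with $r$, this is a lower bound $r\ge r_{\min}(N_e)$ that is independent of $f$. For large $N_e$ it approaches the Starobinsky value $12/N_e^2$. Table 1 lists some values and shows that, in the relevant range, (20) is optimal to within two e-folds.

| $r$ | $3.8\times10^{-3}$ | $3.1\times10^{-3}$ | $2.7\times10^{-3}$ | $2.0\times10^{-3}$ |
|---|---|---|---|---|
| every $f$ has $N_e>$ | 50.3 | 56.2 | 60.6 | 71.1 |
| some $f$ has $N_e<$ | 52.2 | 58.1 | 62.5 | 73.1 |

*Table 1: the lower bound (20), and the upper bound (A.4) for the extremal models of Appendix A.*

The dependence on $N_e$ can be removed. Assume that the era between inflation and radiation domination is on average no stiffer than radiation, in the sense that $a\rho^{1/4}$ is not smaller at its end than at its start.

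During inflation $d\ln(a\rho^{1/4})/dN=1-v^2/6>0$. For $v\le1$, the inequality $w\ge2v/9$ gives

$$
e^{-w}\le\frac1{1+2v/9}\le1-\frac{2v}{11}\le1-\frac{v^2}{6}.
$$

By (17), ${\cal N}+\ln(a\rho^{1/4})$ therefore does not decrease until $v$ first reaches 1. At that time $\sigma\ge1$, so $Y\le2^{2/3}$ and ${\cal N}<0.19$. Denoting horizon exit by a star and the start of radiation domination by RH, we conclude that

$$
{\cal N}_r-0.19\le\ln\frac{(a\rho^{1/4})_{\rm RH}}{(a\rho^{1/4})_*}. \tag{21}
$$

The right-hand side is bounded by the standard matching argument [18]. The pivot $k=(aH)_*$ gives $(a\rho^{1/4})_*=\sqrt3M_Pk\,\rho_*^{-1/4}$, with $\rho_*=\frac32\pi^2P_R\,r\,M_P^4$. Since the comoving entropy does not decrease,

$$
(a\rho^{1/4})_{\rm RH}\le\Big(\frac{\pi^2}{30}\Big)^{1/4}\Big(\frac{43}{11}\Big)^{1/3}g_{\rm RH}^{-1/12}\,a_0T_0,
$$

where $g_{\rm RH}$ counts the relativistic species and $a_0$ is the present scale factor. With $T_0=2.7255$ K, $k/a_0=0.05\ {\rm Mpc}^{-1}$ and $g_{\rm RH}\ge10$, Eq. (21) becomes

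$$
{\cal N}_r\le57.17+\tfrac14\ln r. \tag{22}
$$

At $r=3.1\times10^{-3}$ the two sides are 56.26 and 55.73, and the violation grows as $r$ decreases. Hence, for every regular $f$,

$$
\boxed{r>3.1\times10^{-3}}. \tag{23}
$$

This is three times the uncertainty $\delta r\simeq10^{-3}$ targeted by LiteBIRD [2]. That mission therefore tests the whole class (1).

**Scalar tilt.** Eqs. (8) and (19) give a second constraint, which involves neither $N_e$ nor reheating:

$$
1-n_s<\frac{3r}{8}+\sqrt{\frac r3}\,\tanh X_*<\frac{3r}8+\sqrt{\frac r3}. \tag{24}
$$

It requires $r>3.4\times10^{-3}$ for $n_s=0.965$, and $r>1.9\times10^{-3}$ for $n_s=0.974$.

**Barbero-Immirzi parameter.** For $n_s<0.985$ and $r<0.036$ we have $1-n_s>3r/8$, so (24) forces $0<b_*<b_0$. Eq. (11) gives $v_*^2\ge1/(1+b_0^2)$, and $r<0.036$ then implies $b_0>12$. Using $I(b_*,b_0)<I(0,b_0)$ in (14),

$$
N_e<\frac{3\pi}{4}b_0-\frac7{12}\ln(1+b_0^2)+\frac16\ln\frac92<\frac{3\pi}4b_0.
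$$

Equivalently,

$$
|\gamma|<\frac{3\pi}{4N_e},\qquad |\beta|>\frac{N_e}{3\pi}M_P^2. \tag{25}
$$

For $N_e\ge50$ this gives $|\gamma|<0.048$. The need for a small Barbero-Immirzi parameter, found in Ref. [1] for the quadratic model, cannot be removed by any regular $f$. In particular, all parity-conserving (even) regular functions are excluded, since they have $\beta=0$.

**Small scales.** The minimum of $v$ between horizon exit and the end of inflation is attained either at horizon exit or where $dv/dN=0$. In both cases $v=\sigma$, and at most $N_e$ e-folds remain. Applying (14) at that time shows that

$$
16\,\epsilon_H\ge r_{\min}(N_e) \tag{26}
$$

throughout the last $N_e$ e-folds. For $N_e\le60$ and $r<0.036$, the ratio $H^2/\epsilon_H$ can thus never exceed 14 times its value at the pivot. This rules out the usual ultra-slow-roll route to primordial black holes, which needs a growth of about $10^7$ [19].

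## 3. Reheating

At leading order, the decay widths of the pseudoscalaron depend on $f$ only through $m_\omega$ and $b_0$. We first show this and then bound $m_\omega$ from below.

Following Ref. [1], couple a real scalar $\phi$ through the term $\xi\phi^2{\cal R}/2$. Let $\Omega^2=1+\xi\phi^2/M_P^2$ and rescale $g_{\mu\nu}\to g_{\mu\nu}/\Omega^2$ at fixed connection. One recovers (3) with $b=4f'(\zeta)/(\Omega^2M_P^2)$ and with the potential $U(\Omega^2b)/\Omega^4$. The other terms containing $\phi$ do not involve $b$.

We take $\phi=0$ during inflation. This is stable for $\xi<0$, since the induced squared mass $2\xi(bU_b-2U)/M_P^2$ is then positive for $0<b<b_0$. Expanding the potential around the vacuum gives

$$
{\mathscr L}_{\omega\phi\phi}=-\sqrt{\frac32}\,\frac{\xi b_0}{\sqrt{1+b_0^2}}\,\frac{m_\omega^2}{M_P}\,\omega\phi^2, \tag{27}
$$

which agrees on shell with the vertex of Ref. [1]. Summing over the four light components of the Higgs doublet,

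$$
\Gamma_{\omega\to\phi\phi}=\frac{3\xi^2}{4\pi}\,\frac{b_0^2}{1+b_0^2}\,\frac{m_\omega^3}{M_P^2}. \tag{28}
$$

Our width per component includes the factor $1/2$ for identical particles and is half of the one quoted in Ref. [1].

For $\xi=0$ there remains the minimal coupling of $\partial_\mu\omega$ to the axial current. Its coefficient, $\sqrt{3/[8(1+b_0^2)]}/M_P$ [1], is fixed by (4) and so has the same form for all $f$. Ma, Mudrunka and Nakayama [8] found that the resulting three-body and anomaly-induced decays into Standard Model particles have the total width

$$
\Gamma_{\xi=0}=\frac{3A}{8(1+b_0^2)}\,\frac{m_\omega^3}{M_P^2},\qquad A\simeq4.5\times10^{-4}. \tag{29}
$$

Convexity alone does not bound $m_\omega$. Suppose, however, that the terms beyond the quadratic model have a non-negative sum:

$$
f(\zeta)\ge\beta\zeta+\tfrac12f''(0)\zeta^2. \tag{30}
$$

This is true for any series of even higher powers with non-negative coefficients. Then (2) and (6) give

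$$
U\le\frac{M_P^2}{4}(b-b_0)\zeta-\frac12f''(0)\zeta^2\le\frac{M_P^4(b_0-b)^2}{32f''(0)}=\frac34m_\omega^2M_P^2\,\frac{(b_0-b)^2}{1+b_0^2}. \tag{31}
$$

At horizon exit $0<b_*<b_0$, so the last fraction is smaller than 1. Combining with (19) and (23),

$$
m_\omega>\pi\sqrt{2P_R\,r}\;M_P>2.7\times10^{13}\ {\rm GeV}. \tag{32}
$$

Both widths are therefore bounded from below. The usual perturbative estimate of the reheating temperature is $T_{\rm RH}\simeq[90/(\pi^2g_{\rm RH})]^{1/4}\sqrt{\Gamma M_P}$. With $g_{\rm RH}=106.75$ it gives

$$
T_{\rm RH}\gtrsim2\times10^{10}\,|\xi|\ {\rm GeV},\qquad T_{\rm RH}\big|_{\xi=0}\gtrsim6\times10^{8}\,|\gamma|\ {\rm GeV}. \tag{33}
$$

The reheating mechanisms of Refs. [1,8] thus extend to all regular functions satisfying (30). Eq. (33) is only an estimate, as it neglects non-perturbative particle production.

## 4. Conclusions

We have determined which inflationary models can be driven by a function of the Holst invariant: they are exactly those with $\eta>-2\sqrt{\epsilon/3}$. The underlying convexity yields the bounds (14) on the duration of inflation, which hold without the slow-roll approximation.

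Several features of the quadratic model thereby become predictions of an infinite-dimensional class. The Barbero-Immirzi parameter must be small. If the post-inflationary era is no stiffer than radiation, the tensor-to-scalar ratio must exceed $3\times10^{-3}$, and this bound is nearly saturated. An upper limit on $r$ below this value would exclude all regular functions at once. When the higher-order terms are non-negative, the pseudoscalaron mass and width are bounded from below as well.

These results rely on the kinetic term in (3). They need not hold if one adds further dynamical fields, or operators such as the Nieh-Yan term that change it [20]. It would be interesting to find the corresponding bounds in those theories. Preheating also remains open, and may matter most for the nearly extremal models, whose potentials are strongly anharmonic.

## Appendix A. Analytic expressions for the extremal models

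Consider the Born-Infeld-type function

$$
f(\zeta)=\beta\zeta+\Lambda^4\left(1-\sqrt{1-\zeta^2/\mu^4}\right),\qquad|\zeta|<\mu^2. \tag{A.1}
$$

It is regular and satisfies (30). Its potential is

$$
U=\sqrt{\Lambda^8+\mu^4M_P^4(b-b_0)^2/16}-\Lambda^4, \tag{A.2}
$$

and $\mu$ can be chosen to reproduce $P_R$.

For $\Lambda\to0$ at fixed $b<b_0$, the potential becomes linear in $b$. This limiting shape is also the infinite-power limit of the models in Ref. [9] and the local approximation used in Ref. [10]. In the limit,

$$
\sigma=\frac{\sqrt{1+b^2}}{b_0-b},\qquad r=\frac{16(1+b^2)}{3(b_0-b)^2},\qquad 1-n_s=\frac{3r}8+\frac{4b}{3(b_0-b)}. \tag{A.3}
$$

The first inequalities in (11) and (24) become equalities.

Now let $b_0\to\infty$ at fixed $\sigma$, so that $b/b_0\to\sigma/(1+\sigma)$. The second inequality in (24) is then saturated too. For $v=\sigma$, the upper bound in (14) tends to

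$$
\frac32\left[\frac1\sigma-\ln\Big(1+\frac1\sigma\Big)\right]+\frac16\ln\frac9{2\sigma^2}. \tag{A.4}
$$

Evaluating this at $\sigma=\sqrt{3r}/4$ and rounding up gives the last row of Table 1. By continuity, that row holds for sufficiently small $\Lambda>0$ and sufficiently large finite $\beta$.

These models are also viable at moderate $\beta$. For $b_0=45$ and $b_*=0.8$, Eq. (A.3) gives $n_s\simeq0.974$ and $r\simeq4.5\times10^{-3}$. The slow-roll integral $\frac32\int dX/\sigma$ up to $\epsilon=1$ gives $N_e\simeq53$. Here $\beta\simeq11M_P^2$, about twice the general limit (25).

## Appendix B. Functions of both curvature invariants

The bounds of Secs. 2.2 and 2.3 use only (3), the convexity of $U(b)$ and $U(b_0)=0$. Here we find when these hold for a general Lagrangian $L({\cal R},{\cal R}')$ with $L(0,0)=0$.

Introduce auxiliary fields $z=(z_1,z_2)$. Let $p=\partial L/\partial z$, with $p_1>0$, and let the Hessian $h$ of $L$ be continuous with inverse $K$. The Lagrangian is equivalent to $p_1{\cal R}+p_2{\cal R}'-W(p)$, where $W=p\cdot z-L$ has gradient $z$ and Hessian $K$.

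Rescaling the metric by $M_P^2/(2p_1)$ leads to (3) with

$$
b=2s,\qquad s=\frac{p_2}{p_1},\qquad U=\frac{M_P^4}{4}\,u,\qquad u(p_1,s)=\frac{W(p_1,sp_1)}{p_1^2}. \tag{B.1}
$$

The field $p_1$ has no kinetic term, and its equation is $p\cdot z=2W$. On its solutions,

$$
\frac{\partial^2u}{\partial s^2}=K_{22},\qquad \frac{\partial^2u}{\partial s\,\partial p_1}=\frac{(Kq)_2}{p_1^2},\qquad \frac{\partial^2u}{\partial p_1^2}=\frac{\Delta}{p_1^4}, \tag{B.2}
$$

where $q=p-hz$ and $\Delta=p\cdot Kq=q\cdot Kq+z\cdot q$.

For $\Delta\ne0$ we can eliminate $p_1$, which gives $d^2u/ds^2=K_{22}-(Kq)_2^2/\Delta$. We now use the identities $K_{22}\,q\cdot Kq-(Kq)_2^2=q_1^2/\det h$ and $K_{22}=h_{11}/\det h$ to obtain

$$
U_{bb}=\frac{M_P^4}{16}\,\frac{q_1^2+h_{11}\,z\cdot q}{\Delta\,\det h}. \tag{B.3}
$$

Consider a branch with $\Delta\det h\neq0$ that contains a vacuum $z=0$ with positive squared mass. There $U=0$ and the numerator is $p_1^2>0$. The denominator is therefore positive at the vacuum, and hence on the whole branch. *The potential is convex if and only if*

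$$
q_1^2+h_{11}\,z\cdot q\ge0 \tag{B.4}
$$

*along the branch.*

This is automatic for $h_{11}=0$. The bounds thus hold on such branches for all $L=f_1({\cal R}'){\cal R}+f_2({\cal R}')$, with two free functions. In general (B.4) is a real restriction. If a term $c_1{\cal R}^2$ is added to (1), for example, it reads $8c_1(\zeta^2f''-2\zeta f'+2f)\le M_P^4$, with $\zeta=z_2$.

Finally, consider the Weyl-invariant theories, in which $L$ is any homogeneous function of degree two with invertible Hessian. They generalize the quadratic model of Ref. [5]. Here $u$ depends only on $s$, and direct differentiation of $W=p_1^2u(p_2/p_1)$ gives $\det K=2uu''-u'^2$.

At a stable vacuum with a positive cosmological constant this determinant is positive. It cannot vanish, so $2uu''>u'^2$ on the whole branch, and $u$ and $u''$ both stay positive. The potential is again convex, and the bounds apply once the tiny observed vacuum energy is neglected.

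## References

[1] A. Salvio, Phys. Rev. D 106 (2022) 103510, arXiv:2207.08830.

[2] LiteBIRD Collaboration, PTEP 2023 (2023) 042F01, arXiv:2202.02773.

[3] G. Pradisi and A. Salvio, Eur. Phys. J. C 82 (2022) 840, arXiv:2206.15041.

[4] I. D. Gialamas and K. Tamvakis, JCAP 03 (2023) 042, arXiv:2212.09896.

[5] G. K. Karananas, Phys. Lett. B 862 (2025) 139343, arXiv:2501.16416.

[6] A. Salvio, "Independent connection in ACTion during inflation", arXiv:2504.10488.

[7] C. Di Benedetto, A. Di Marco, E. Orazi and G. Pradisi, "Einstein-Cartan pseudoscalaron inflation, reheating and nonthermal leptogenesis", arXiv:2605.09571.

[8] X. Ma, K. Mudrunka and K. Nakayama, "Inflation and Reheating by Dynamical Torsion", arXiv:2607.29618.

[9] A. Di Marco, E. Orazi and G. Pradisi, Eur. Phys. J. C 84 (2024) 146, arXiv:2309.11345.

[10] A. Racioppi, "Quasi-pole inflation in metric-affine gravity", arXiv:2512.16815.

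[11] G. Barenboim and W.-I. Park, "On the tensor-to-scalar ratio in large single-field inflation models", arXiv:1509.07132.

[12] A. A. Starobinsky, Phys. Lett. B 91 (1980) 99.

[13] R. Kallosh, A. Linde and D. Roest, JHEP 11 (2013) 198, arXiv:1311.0472.

[14] D. Chowdhury, J. Martin, C. Ringeval and V. Vennin, Phys. Rev. D 100 (2019) 083537, arXiv:1902.03951. A logarithm of the form appearing in (18) is also known as a correction to the slow-roll count of e-folds: P. Auclair, B. Blachier and C. Ringeval, "Clocking the End of Cosmic Inflation", arXiv:2406.14152.

[15] Planck Collaboration, Astron. Astrophys. 641 (2020) A10, arXiv:1807.06211.

[16] BICEP/Keck Collaboration, Phys. Rev. Lett. 127 (2021) 151301, arXiv:2110.00483.

[17] T. Louis et al. (ACT Collaboration), arXiv:2503.14452.

[18] A. R. Liddle and S. M. Leach, Phys. Rev. D 68 (2003) 103503, arXiv:astro-ph/0305263.

[19] H. Motohashi and W. Hu, Phys. Rev. D 96 (2017) 063503, arXiv:1706.06784.

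[20] M. He, M. Hong and K. Mukaida, JCAP 05 (2024) 107, arXiv:2402.05358.
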